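\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\overline m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\aug}{aug}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Rigidity of quantum lens spaces with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the $C^*$-algebra of a quantum lens space determines its weights up to a number of possibilities bounded in terms of the order $r$ of the acting group. This holds in every dimension and without any coprimality assumption. The number of isomorphism classes with $n$ weights is asymptotic to $c_rr^n$ with $c_r>0$. For squarefree $r$ we classify explicitly almost all quantum lens spaces whose first weight is a unit. For each $r$, isomorphism can be decided in time polynomial in $n$, but already for $r=10$ it cannot be decided by a finite automaton. The proofs replace the counting of paths by $p$-adic estimates for operators on the group ring.
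\end{abstract}

\section{Introduction}

Hong and Szyma\'nski \cite{HS} defined the \emph{quantum lens space} $C(L_q(r;(m_1,\dots,m_n)))$ as the fixed point algebra of the quantum $(2n-1)$-sphere under the action of $\Z/r\Z$ with weights $m_1,\dots,m_n$. They identified it with a graph $C^*$-algebra when the weights are units. Brzezi\'nski and Szyma\'nski \cite{BS} allowed arbitrary weights, so that the classical quotient is an orbifold, and the graph in that generality was corrected by Gotfredsen and Zegers \cite{GZ}. The algebra does not depend on $q\in(0,1)$. The basic question is how much it remembers of the weights.

Eilers, Restorff, Ruiz and S\o rensen \cite{ERRS1,ERRS2} reduced this to a question about integer matrices and answered it for four unit weights. Still for unit weights, Jensen, Klausen and Rasmussen \cite{JKR} found the least $n$ for which the weights matter. They also proved that there are at least $\prod_p\lceil(p-1)^{n-p}\rceil$ isomorphism classes, where $p$ runs over the odd primes dividing $r$, and conjectured equality when $4\nmid r$. Beyond unit weights, the classification has been carried out for $n\le4$ with exactly one weight that is not a unit \cite{GZ}. See the introduction of \cite{EZ} for an overview.

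In this paper $r$, $n$ and the weights are all arbitrary, and we prove that the algebra remembers almost everything. Of the $r^n$ weight vectors, at most $r^{15r^2}$ give any one algebra, however large $n$ is. If a weight vanishes modulo $r$, the remaining ambiguity often reduces to the obvious one: multiplying the weights by a common unit and changing the first and the last. In general, however, the ambiguity is subtle. For $r=10$ it depends on congruences of unbounded $5$-adic precision between products of cyclotomic units. So a criterion of the kind conjectured in \cite{JKR} cannot exist for arbitrary weights.

Operator algebras enter only through the results quoted in Section 2. There we turn an isomorphism into a sequence of operators on the group ring, which we call a ladder. Section 3 shows that a ladder is asymptotically diagonal with respect to the cyclotomic fields in the $p$-adic group algebra, and deduces the uniform bound. Section 4 treats vectors with a vanishing weight, where ladders can be determined exactly, and derives the asymptotic number of classes. Section 5 concerns the decision problem.

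The central result is the uniform bound, Theorem \ref{finite}. The explicit classification is Theorem \ref{hall} and the asymptotic formula is Theorem \ref{count}. All results are collected in Theorem \ref{main}.

\section{Preliminaries}

We first replace the graph by a complex that is bidiagonal over the group ring. This is in the spirit of the Gysin sequence of Arici, Brain and Landi \cite{ABL}. The elements $1+x^m+\dots+x^{(a-1)m}$ used throughout are those of the classical theory of lens spaces, see \cite{Milnor}.

\subsection{Number theoretical notation}

Let $r\ge2$ and $G=\Z/r\Z$. We write $\Z_p$ for the $p$-adic integers, $v_p$ for the valuation with $v_p(p)=1$, and $\phi$ for Euler's function. The group ring of $G$ has basis $x^g$, $g\in G$, and $\aug$ denotes the sum of the coefficients. For $C\subseteq G$ put $\one_C=\sum_{g\in C}x^g$. For $\m=(m_1,\dots,m_n)\in G^n$ put
\[
H_l=\langle m_l\rangle,\qquad S_l=H_1+\dots+H_l,\qquad f_l=1-x^{m_l},\qquad \eps_l=\one_{H_l}/|H_l| .
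\]
Rationally, $\eps_l$ is the projection onto the kernel of $f_l$ along its image. Objects attached to a second vector $\m'$ carry a prime. An index $l$ is \emph{interior} if $1<l<n$.

\subsection{The graph}

\begin{definition}
The graph $\mathsf M$ of $\m$ has vertices $(l,g)$ with $1\le l\le n$ and $g\in S_l$, and an edge $(i,g)\to(j,g+m_i)$ whenever $i\le j$. We call $l$ the \emph{level} of $(l,g)$.
\end{definition}

This is the part of the skew product graph that can be reached from the vertices $(l,0)$. The quantum lens space is a full corner of $C^*(\mathsf M)$, by \cite[Theorem 4.6]{Crisp}; see \cite[Section 3]{GZ}.

The cycles of $\mathsf M$ are disjoint. They are the pairs $(l,C)$ with $C\in S_l/H_l$. Let $P$ be the set of cycles, with $v\ge w$ if there is a path from $v$ to $w$. The order is generated by the relations $(l,C)>(l+1,D)$ for $C\cap D\neq\emptyset$. Every cycle of level $l>1$ lies below one of level $l-1$, so order isomorphisms preserve levels.

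Let $X=X(\m)$ be the complex $d\colon X_1\to X_0$ given by
\[
X_1=\bigoplus_{l=1}^n\Z[S_l]z_l,\qquad X_0=\bigoplus_{l=1}^n\Z[S_l]y_l,\qquad d(\xi z_l)=f_l\xi y_l-\xi y_{l+1},
\]
where $y_{n+1}=0$. This is the map sending a vertex of $\mathsf M$ to itself minus the ranges of its edges, written in the bases $x^gz_l=(l,g)$ and $x^gy_l=\sum_{j\ge l}(j,g)$.

Both groups are direct sums of summands indexed by $P$. The diagonal block of $d$ at $(l,C)$ has kernel and cokernel $\Z$. Their \emph{distinguished generators} are $\one_Cz_l$ and the class of any $x^gy_l$ with $g\in C$. We write $X[i,j]$ for the subquotient formed by the levels $i,\dots,j$.

\subsection{Equivalence classes}

\begin{definition}
We write $\m\sim\m'$ if the two quantum lens spaces are stably isomorphic. The number of classes in $G^n$ is $\NN_r(n)$, and the number of classes of vectors of units is $\NN^\times_r(n)$.
\end{definition}

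For these algebras stable isomorphism and isomorphism coincide, see \cite[Proposition 14.8]{ERRS2} and \cite[Section 2]{GZ}. Our proofs use only the following result, \cite[Theorem 7.1]{ERRS1}.

\begin{theorem}[Eilers, Restorff, Ruiz and S\o rensen]\label{errs}
Let $E$ and $F$ be finite graphs with exactly one loop at each vertex and no other cycles. Then $C^*(E)$ and $C^*(F)$ are stably isomorphic if and only if the vertex sets can be identified by an order isomorphism so that
\[
U(A_E-I)=(A_F-I)V
\]
for some integer matrices $U,V$ that are triangular for the partial order and have diagonal entries $1$. Here $A_E,A_F$ are the adjacency matrices.
\end{theorem}

\begin{definition}\label{equivalence}
Let $\psi\colon P\to P'$ be an order isomorphism. An \emph{equivalence} $X\to X'$ over $\psi$ is a pair of homomorphisms $V_i\colon X_i\to X_i'$ with $d'V_1=V_0d$ such that
\begin{enumerate}
\item both maps send the summand of each $v\in P$ into the sum of the summands of the cycles $w\le\psi(v)$;
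\item the blocks from $v$ to $\psi(v)$ carry the distinguished generators to the distinguished generators.
\end{enumerate}
The same definition applies to the complexes $X[i,j]$ and to other coefficient rings.
\end{definition}

The maps $V_i$ need not be invertible. Equivalences can be composed, and they induce equivalences $X[i,j]\to X'[i,j]$. For fixed $\psi$ the conditions form a system of linear equations with integer coefficients. Hence an equivalence over $\psi$ exists over $\Z$ if and only if one exists over every $\Z_p$.

\begin{lemma}\label{criterion}
We have $\m\sim\m'$ if and only if there is an equivalence $X\to X'$. If there is one over $\psi$, then there is an equivalence $X'\to X$ over $\psi^{-1}$.
\end{lemma}
\begin{proof}
Choose a base vertex on each cycle. Let $\mathsf M_0$ be the graph on the base vertices with one edge for each nontrivial path between base vertices that passes through no base vertex on the way. It arises by collapsing the other vertices one at a time, so $C^*(\mathsf M_0)$ is stably isomorphic to $C^*(\mathsf M)$ by \cite{Sorensen}. Theorem \ref{errs} applies to $\mathsf M_0$.

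Let $Y$ be the complex of $\mathsf M_0$. Gaussian elimination gives chain maps $Y\to X\to Y$, which we describe in the vertex bases.
\begin{itemize}
\item The first is the inclusion in degree $0$. In degree $1$ it sends $v$ to the sum of the endpoints of all paths from $v$, including the trivial one, that meet no base vertex after their start.
\item The second kills the non-base vertices in degree $1$. In degree $0$ it sends a vertex to the sum of the endpoints of all paths from it that stop at their first base vertex.
\end{itemize}
Both maps satisfy (1) and (2). So equivalences $X\to X'$ and $Y\to Y'$ exist over the same $\psi$. The diagonal blocks of $Y$ are zero maps $\Z\to\Z$. Thus an equivalence $Y\to Y'$ is exactly a pair of matrices as in Theorem \ref{errs}, and such a pair can be inverted.
\end{proof}

\subsection{Invariants}

\begin{lemma}\label{pattern}
If $\m\sim\m'$, then $H_l=H_l'$ for $l<n$. If moreover $S_{n-1}=G$, then $H_n=H_n'$.
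\end{lemma}
\begin{proof}
Work in $X[l,l+1]$. The element $d(\one_Cz_l)=-\one_Cy_{l+1}$ has coefficient sum $-|H_l|$, and $V_0$ preserves coefficient sums at level $l+1$. On the other hand $V_1(\one_Cz_l)=\one_{\psi C}z_l+\xi z_{l+1}$ for some $\xi$, and $d'$ of this has coefficient sum $-|H_l'|$. So $|H_l|=|H'_l|$, and $G$ is cyclic. If $S_{n-1}=G$, then level $n$ has $[G:H_n]$ cycles in $P$ and $[G:H_n']$ cycles in $P'$.
\end{proof}

\begin{lemma}\label{trivial}
The class of $\m$ is unchanged if $\m$ is multiplied by a unit, or if $m_1$ or $m_n$ is replaced by another generator of the same subgroup.
\end{lemma}
\begin{proof}
Multiplication by a unit is an automorphism of $G$ and gives an isomorphism of graphs.

If $m_1$ is changed, write $f_1'=\kappa f_1$ with $\kappa\in\Z[H_1]$. Put
\[
V_0(\xi y_1)=\bigl(\kappa\xi+\aug(\xi)(1-\kappa)\bigr)y_1 .
\]
If $m_n$ is changed, write $f_n=\kappa f_n'$ with $\kappa\in\Z[H_n]$, and choose a point $g_C$ in each $C\in S_n/H_n$. With $\xi_g$ denoting the coefficients of $\xi$, put
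\[
V_1(\xi z_n)=\Bigl(\kappa\xi+(1-\aug\kappa)\sum_C\xi_{g_C}\one_C\Bigr)z_n .
\]
In each case, taking the identity on all other summands gives an equivalence.
\end{proof}

\subsection{Ladders}

\begin{lemma}\label{ladder}
Let an equivalence over $\psi$ be given. Suppose that $S_l=S_l'=S$ and $H_l=H_l'$ for $i\le l\le j$. Then there are additive maps $U_i,\dots,U_{j+1}$ of $\Z[S]$ such that, for $i\le l\le j$,
\begin{equation}\label{rungs}
U_lf_l=f_l'U_{l+1},\qquad \eps_lU_l=U_{l+1}\eps_l .
\end{equation}
The map $U_l$ induces the permutation $\psi$ on $\Z[S]/(f_l)=\Z[S/H_l]$, and $U_{l+1}\one_C=\one_{\psi C}$ for $C\in S/H_l$. For $l\le l'\le j$, the maps $U_l$ and $V_0$ induce the same map on the cokernel $\Z[S]/(f_l\cdots f_{l'})$ of $X[l,l']$.
\end{lemma}
\begin{proof}
Enlarge $X[i,j]$ by a summand $\Z[S]y_{j+1}$ in degree $0$, and define $\tilde d$ by the same formula as $d$. Then $\tilde d$ is injective, and the group in degree $0$ is the direct sum of $\Z[S]y_i$ and the image of $\tilde d$. Define $\tilde V$ to be $V_0$ on $\Z[S]y_i$, and by $\tilde V\tilde d=\tilde d'V_1$ on the image. It agrees with $V_0$ modulo $\Z[S]y_{j+1}$, so it preserves the filtration by levels.

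The part of the enlarged complex in levels $\ge l$ has cokernel $\Z[S]y_l$, in which $y_{l+1}=f_ly_l$. Let $U_l$ be the map induced on this cokernel. The first equation in \eqref{rungs} and the statements about cokernels follow.

Next, $\one_Cy_{l+1}=-\tilde d(\one_Cz_l)$, and $V_1(\one_Cz_l)$ equals $\one_{\psi C}z_l$ modulo levels $>l$. Hence $U_{l+1}\one_C=\one_{\psi C}$. Both $\eps_lU_l$ and $U_{l+1}\eps_l$ therefore send $x^g$ to $\one_{\psi(g+H_l)}/|H_l|$.
\end{proof}

In particular $\aug\circ\, U_l=\aug$ and $U_{l+1}\one_S=\one_S$ for $i\le l\le j$.

Now write $S=S_p\times S_{p'}$, where $S_p$ is the Sylow $p$-subgroup. The idempotent $\one_{S_{p'}}/|S_{p'}|$ lies in $\Z_p[S]$, commutes with all $f_l,f_l',\eps_l$, and has range $\Z_p[S_p]$. Compressing each $U_l$ by this idempotent gives an object of the following kind, for the $p$-components of the weights.

\begin{definition}
Let $\m,\m'$ be vectors with entries in a cyclic $p$-group $S_p$, with $H_l=H_l'$ for all $l$. A \emph{$p$-ladder} from $\m$ to $\m'$ is a sequence of $\Z_p$-linear maps $U_l$ of $\Z_p[S_p]$ that satisfies \eqref{rungs} and $\aug\circ\, U_l=\aug$ at every level $l$.
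\end{definition}

\section{The general case}

Until the proof of Theorem \ref{finite}, the weights lie in a cyclic group of order $p^k$ with $k\ge1$, and $R$ is its group ring over $\Z_p$. We have
\[
R\otimes\Q=K_0\oplus\dots\oplus K_k,\qquad K_s=\Q_p(\zeta_{p^s}).
\]
Let $p^{e_l}$ be the index of $H_l$. Then $\eps_l$ is the projection onto $K_0\oplus\dots\oplus K_{e_l}$. For $s>e_l$, the components of $f_l$ and $f_l'$ in $K_s$ both have valuation $p^{e_l}/\phi(p^s)$.

For $z\in R\otimes\Q$ let $w(z)$ be the least valuation of its components. Elements of $R$ have $w\ge0$. By Fourier inversion, elements with $w\ge k$ lie in $R$. For a linear map $T$ put
\[
w(T)=\inf_{z\ne0}\bigl(w(Tz)-w(z)\bigr).
\]
This is the minimum of $w(T^{ts})$ over the blocks $T^{ts}\colon K_s\to K_t$. Every $z\ne0$ can be scaled by a power of $p$ so that $k\le w(z)<k+1$. Consequently
\begin{equation}\label{bounds}
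T(R)\subseteq R\ \Longrightarrow\ w(T)\ge-k-1,\qquad\qquad w(T)\ge k\ \Longrightarrow\ T(R)\subseteq R .
\end{equation}

The first lemma says that the off-diagonal blocks of a ladder decay, each in one direction, whatever the weights are.

\begin{lemma}\label{decay}
In a $p$-ladder the following hold.
\begin{enumerate}
\item If $s,t\le e_l$, then $U_{l+1}^{ts}=U_l^{ts}$. If $s>e_l$, then $U_{l+1}^{ss}=(f_l')^{-1}U_l^{ss}f_l$.
\item If $s<t$, then $w(U_{l+1}^{ts})\ge w(U_l^{ts})$ and $w(U_l^{st})\ge w(U_{l+1}^{st})$. If also $e_l<t$, both inequalities remain true with $p^{-k}$ added to the right hand side.
\end{enumerate}
\end{lemma}
\begin{proof}
The second equation in \eqref{rungs} gives
\[
\eps_lU_l\eps_l=\eps_lU_{l+1}\eps_l,\qquad \eps_lU_l(1-\eps_l)=0,\qquad(1-\eps_l)U_{l+1}\eps_l=0 .
\]
Together with the first equation this proves (1), and hence (2) when $t\le e_l$. If $s\le e_l<t$, these identities show that $U^{ts}_{l+1}$ and $U^{st}_l$ vanish. If $e_l<s$, the first equation in \eqref{rungs} shows that in both inequalities the left side exceeds the right side by
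\[
p^{e_l}\Bigl(\frac1{\phi(p^s)}-\frac1{\phi(p^t)}\Bigr)\ge\frac1{\phi(p^t)}\ge p^{-k}. \qedhere
\]
\end{proof}

The next lemma is what recovers a weight from a ladder.

\begin{lemma}\label{integral}
If $U_l$ belongs to a $p$-ladder, $\lambda\in\Z_p$, and $\lambda\eps_lU_l$ preserves $R$, then $|H_l|$ divides $\lambda$.
\end{lemma}
\begin{proof}
The coefficients of $|H_l|\,\eps_lU_l(1)$ are the sums of the coefficients of $U_l(1)$ over the cosets of $H_l$. These sums add up to $1$, so one of them is a unit.
\end{proof}

\begin{lemma}\label{local}
For a given $\m$ of any length, there are at most $(p^k)^{11p^{2k}}$ vectors $\m'$ for which a $p$-ladder from $\m$ to $\m'$ exists.
\end{lemma}
\begin{proof}
Put $J=(2k+1)p^k$. Call a level $l$ \emph{good} if the value $e_l$ occurs at least $J$ times before $l$ and at least $J$ times after $l$. At most $2J(k+1)\le8p^{2k}$ levels are not good. If $l$ is good, then \eqref{bounds} and Lemma \ref{decay}(2) show that in every $p$-ladder starting from $\m$,
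\begin{equation}\label{small}
w(U_l^{ts})\ge k\ \text{ and }\ w(U_{l+1}^{ts})\ge k\qquad\text{whenever } s\ne t \text{ and } \max(s,t)>e_l .
\end{equation}

For each $\m'$ choose a ladder $U$, and record the following data:
\begin{itemize}
\item the weights $m_l'$ at the levels that are not good;
\item the blocks $U_1^{ss}$, $0\le s\le k$, modulo maps with $w\ge k$.
\end{itemize}
By \eqref{bounds}, the block $U_1^{ss}$ lies in one of $p^{(2k+1)\phi(p^s)^2}$ classes. So there are at most $(p^k)^{8p^{2k}}(p^k)^{3p^{2k}}$ possible records. It remains to show that the record determines $\m'$.

Let $\m'$ and $\m''$ have ladders $U$ and $W$ with the same record. We prove by induction on $l$ that $m_l'=m_l''$ and that
\begin{equation}\label{close}
w(U_l^{ss}-W_l^{ss})\ge k\qquad\text{for all }s .
\end{equation}
The inequality holds for $l=1$. If it holds for $l$ and $m_l'=m_l''$, then it holds for $l+1$ by Lemma \ref{decay}(1). So we must deduce $m_l'=m_l''$ from \eqref{close} when $l$ is good.

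Write $m_l''=am_l'$ with $a$ a positive integer prime to $p$, and put $\kappa=1+x^{m_l'}+\dots+x^{(a-1)m_l'}$. Then $f_l''=\kappa f_l'$ and $\kappa\eps_l=a\eps_l$. The map
\[
T=(U_{l+1}-\kappa W_{l+1})-(U_l-W_l)
\]
preserves $R$. Its blocks are of three kinds.
\begin{itemize}
\item For $s,t\le e_l$, Lemma \ref{decay}(1) gives $T^{ts}=(1-a)W_l^{ts}$.
\item For $s\ne t$ with $\max(s,t)>e_l$, we have $w(T^{ts})\ge k$ by \eqref{small}.
\item For $s>e_l$ we have $U^{ss}_{l+1}-\kappa W^{ss}_{l+1}=(f_l')^{-1}(U_l^{ss}-W_l^{ss})f_l$, so $w(T^{ss})\ge k$ by \eqref{close}.
\end{itemize}
Since $\eps_lW_l=\eps_lW_l\eps_l$, it follows that $w\bigl(T-(1-a)\eps_lW_l\bigr)\ge k$. By \eqref{bounds}, the map $(1-a)\eps_lW_l$ preserves $R$. Lemma \ref{integral} gives $a\equiv1\pmod{|H_l|}$, that is, $m_l''=m_l'$.
\end{proof}

We now return to weights in $G=\Z/r\Z$.

\begin{theorem}\label{finite}
For all $r\ge2$, all $n$ and all $\m\in G^n$, at most $r^{15r^2}$ vectors $\m'\in G^n$ satisfy $\m'\sim\m$.
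\end{theorem}
\begin{proof}
By Lemma \ref{pattern}, such a vector has the same $H_l$ and $S_l$ as $\m$ for $l<n$. Divide the levels $1,\dots,n-1$ into the maximal intervals on which $S_l$ is constant. On an interval with group $S$, Lemma \ref{ladder} provides a $p$-ladder for each prime $p$ dividing $|S|$. By Lemma \ref{local}, the weights of $\m'$ on this interval can be chosen in at most
\[
\prod_p|S_p|^{11|S_p|^2}\le r^{11|S|^2}
\]
ways. The groups $S$ form a strictly increasing chain, so $\sum|S|^2\le\frac43r^2$. There are at most $r$ choices for $m_n'$, and $\frac{44}3r^2+1\le15r^2$.
\end{proof}

\begin{corollary}\label{units}
For all $r\ge2$ and all $n$ we have $r^{-15r^2}\phi(r)^n\le\NN_r^\times(n)\le\phi(r)^n$.
\end{corollary}

The lower bound of \cite{JKR} therefore has the correct rate of exponential growth exactly when $r$ is squarefree. In particular, the equality conjectured there fails for large $n$ whenever $r$ is divisible by the square of an odd prime.

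\section{The case of a vanishing weight}

If $m_l=0$, then $U_l=U_{l+1}$ is a permutation matrix. We show that a neighbouring unit weight forces this permutation to be affine, and that this determines other weights exactly.

For $b$ prime to $p$, let $\tau_b$ be the automorphism $x^g\mapsto x^{bg}$ of $R$. Call a map $U$ of $R$ \emph{$b$-semilinear} if $U\xi=\tau_b(\xi)U$ for all $\xi\in R$. Such a map is $\tau_b$ followed by a multiplication, so it preserves every $K_s$.

\begin{lemma}\label{spread}
Suppose that in a $p$-ladder both $U_l$ and $U_{l+1}$ commute with $\eps_l$, and that one of them is $b$-semilinear. Then $m_l'=bm_l$ and $U_l=U_{l+1}$.
\end{lemma}
\begin{proof}
Write $m_l'=abm_l$ with $a$ a positive integer prime to $p$, and put $\kappa=1+x^{bm_l}+\dots+x^{(a-1)bm_l}$. Then $f_l'=\kappa\tau_b(f_l)$. The map $T=U_l-\kappa U_{l+1}$ commutes with $\eps_l$. By \eqref{rungs}, we have $\tau_b(f_l)T=0$ if $U_l$ is semilinear, and $Tf_l=0$ if $U_{l+1}$ is. In both cases
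\[
T=\eps_lT=(1-a)\eps_lU_l .
\]
Lemma \ref{integral} gives $m_l'=bm_l$. We may therefore take $a=1$, and then $T=U_l-U_{l+1}=0$.
\end{proof}

\begin{theorem}\label{hall}
Let $m_1$ be a unit. Suppose that for each prime power $p^k$ exactly dividing $r$, every weight is either prime to $p$ or divisible by $p^k$, and at least one weight is divisible by $p^k$. Then $\m'\sim\m$ if and only if $m_1'$ is a unit, $\gcd(m_n',r)=\gcd(m_n,r)$, and there is a unit $a$ with
\[
m_l'\equiv am_l\pmod r\qquad\text{for }1<l<n .
\]
\end{theorem}
\begin{proof}
The conditions are sufficient by Lemma \ref{trivial}. Conversely, let $\m'\sim\m$. Lemma \ref{pattern} gives $H_l=H'_l$ for all $l$, so Lemma \ref{ladder} provides maps $U_1,\dots,U_{n+1}$ of $\Z[G]$. By the Chinese Remainder Theorem it suffices to find $a$ modulo one prime power $p^k$.

We may assume that some interior weight is prime to $p$. Choose an interior $l$ with $p\nmid m_l$ and a level $j$ with $p^k\mid m_j$ as close to each other as possible. Then $j=l\pm1$ and $j\ge2$. Let $\chi,\chi'\colon G\to\Z/p^k\Z$ be the homomorphisms with $\chi(m_l)=\chi'(m_l')=1$, and let $b=m_l'/m_l$ modulo $p^k$. Both homomorphisms vanish on $H_j$, and $|H_j|$ is prime to $p$. Note also that the Sylow subgroup $G_p$ is contained in $H_l$. We compute modulo $p^k$.

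Suppose that $j=l+1$. Put $\Theta=\sum\chi(g)x^g$ and $\Theta'=\sum\chi'(g)x^g$. Then $f_l\Theta=f_l'\Theta'=\one_G$. Since $l>1$ we have $U_l\one_G=\one_G$, so $f_l'(U_{l+1}\Theta-\Theta')=0$. The coefficients of $U_{l+1}\Theta-\Theta'$ are thus invariant under $G_p$. Summing them over the cosets $C$ of $H_j$ shows that
\[
C\mapsto\chi(\psi^{-1}C)-\chi'(C)\quad\text{is invariant under }G_p .
\]

Suppose instead that $j=l-1$. Extend $\chi$ and $\chi'$ linearly to $\Z[G]$. Then $\chi\circ f_l=\chi'\circ f_l'=-\aug$. Since $l<n$ we have $\aug\circ\, U_{l+1}=\aug$, so $\chi'\circ U_l-\chi$ vanishes on $f_l\Z[G]$. Evaluating it on $\one_C$ for the cosets $C$ of $H_j$ shows that
\[
C\mapsto\chi'(\psi C)-\chi(C)\quad\text{is invariant under }G_p .
\]

In either case, the number of cosets $C$ of $H_j$ for which $C$ and $\psi C$ have $p$-components $g$ and $g'$ is unchanged by $(g,g')\mapsto(g+h,g'+bh)$, for $h\in G_p$. Up to a common factor, these numbers are the matrix entries of the $j$th map $\overline U_j$ of the compressed $p$-ladder. Hence $\overline U_j$ is $b$-semilinear.

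For $2\le i\le n$, the map $\overline U_i$ preserves both $\aug$ and $\one_{G_p}$. In $R$, each $\eps_l$ is either $1$ or $\one_{G_p}/p^k$, so these maps commute with every $\eps_l$. Applying Lemma \ref{spread} repeatedly in both directions from $j$ gives $m_i'\equiv bm_i\pmod{p^k}$ for all interior $i$.
\end{proof}

For squarefree $r$ the hypothesis says only that $m_1$ is a unit and that each prime factor of $r$ divides some weight. As $n\to\infty$, this holds for all but an exponentially small proportion of the vectors with $m_1$ a unit.

For general $r$ we obtain an exact result between two suitable positions. A \emph{marker} is a block of four consecutive weights of the form $(\text{unit},0,\text{unit},0)$.

\begin{lemma}\label{markers}
Suppose that $\m$ contains a marker. Let $i$ be the position of the first zero of the first marker, and $j$ that of the last zero of the last marker. For every equivalence $X\to X'$ over some $\psi$ there is a unit $a$ such that $m_l'=am_l$ for $i\le l\le j$, and such that $\psi$ has the form $g\mapsto ag+\mathrm{const}$ on level $i$ and on level $j$.
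\end{lemma}
\begin{proof}
By Lemma \ref{pattern}, $H_l=H_l'$ for all $l$, and Lemma \ref{ladder} applies to the levels $i,\dots,j$ with $S=G$. Let $\sigma$ and $\tilde\sigma$ be the permutations of $G$ given by $\psi$ on levels $i$ and $i+2$. Then $U_i=U_{i+1}=\sigma$ and $U_{i+2}=\tilde\sigma$, so \eqref{rungs} reads
\[
x^{\sigma(g)}-x^{\sigma(g+m_{i+1})}=x^{\tilde\sigma(g)}-x^{\tilde\sigma(g)+m'_{i+1}} .
\]
Hence $\sigma=\tilde\sigma$, and this map is affine with slope $a=m'_{i+1}/m_{i+1}$. Likewise $\psi$ is affine on level $j$, with slope $m'_{j-1}/m_{j-1}$.

For each prime $p\mid r$, the maps at positions $i$ and $j$ of the compressed $p$-ladder are therefore semilinear, so their off-diagonal blocks vanish. By Lemma \ref{decay}(2), the off-diagonal blocks vanish at all positions in between. Lemma \ref{spread} now gives $m_l'=am_l$ for $l=i,\dots,j-1$ in turn. In particular the two slopes agree.
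\end{proof}

\begin{theorem}\label{count}
For every $r\ge2$ there are constants $c_r>0$ and $\varrho<1$ such that
\[
\NN_r(n)=c_rr^n\bigl(1+O(\varrho^n)\bigr).
\]
\end{theorem}
\begin{proof}
Let $\m$, $i$ and $j$ be as in Lemma \ref{markers}, and write $\m=(\alpha,\beta,\gamma)$ with $\beta=(m_i,\dots,m_j)$. The complex $X[1,i]$ depends only on $\alpha$, and $X[j,n]$ depends only on $\gamma$. Let $A(\alpha)$ be the set of $\alpha'$ for which there is an equivalence $X[1,i]\to X'[1,i]$ that is a translation on level $i$. Define $B(\gamma)$ in the same way, using $X[j,n]$ and level $j$. We claim that the class of $\m$ is
\[
\{a\cdot(\alpha',\beta,\gamma') : a\text{ a unit},\ \alpha'\in A(\alpha),\ \gamma'\in B(\gamma)\}.
\]
Lemma \ref{markers} shows that the class is contained in this set.

For the converse we may take $a=1$. Translations of $G$ act on $X[i,j]$ and on $X[j,n]$. So we can choose equivalences on $X[1,i]$, $X[i,j]$ and $X[j,n]$ that all act by the same translation on levels $i$ and $j$. Their order isomorphisms fit together, because the order is generated by relations between consecutive levels.

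Since $f_i=f_j=0$, the complex $X$ is a direct sum of three complexes. They are generated by the $z_l$ with $l<i$, with $i\le l<j$ and with $l\ge j$, together with the $y_l$ with $l\le i$, with $i<l\le j$ and with $l>j$ respectively. These are also direct summands of $X[1,i]$, $X[i,j]$ and $X[j,n]$. Compress the three equivalences to these summands and take the direct sum. The result inherits conditions (1) and (2) of Definition \ref{equivalence}, which proves the claim.

As $\beta$ contains a unit, the class of $\m$ has exactly $\phi(r)\,|A(\alpha)|\,|B(\gamma)|$ elements. Now $\NN_r(n)/r^n$ is the expected reciprocal size of the class of a uniformly random $\m$. Take two independent infinite sequences of uniformly random weights. Use the first for the left half of $\m$, read from the left, and the second for the right half, read from the right. Outside an event of probability at most $2(1-r^{-4})^{\lfloor n/8\rfloor}$, each half contains a marker. Then $\alpha$ depends only on the first sequence and $\gamma$ only on the second, independently of $n$. The theorem follows with
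\[
c_r=\phi(r)^{-1}\,\mathbb E\bigl(|A(\alpha)|^{-1}\bigr)\,\mathbb E\bigl(|B(\gamma)|^{-1}\bigr).
\]
This is positive because $\alpha$ and $\gamma$ are almost surely finite words.
\end{proof}

\section{Deciding equivalence}

For a fixed $\psi$, equivalence is a linear problem, but $P$ may have exponentially many automorphisms. Ladders show that only boundedly many of them matter.

\begin{theorem}\label{algorithm}
For fixed $r$, one can decide whether $\m\sim\m'$ in time polynomial in $n$.
\end{theorem}
\begin{proof}
Call $\psi$ \emph{admissible} if there is an equivalence over it. We first show that at most $(r!)^{r^2}$ maps $\psi$ are admissible. By Lemma \ref{criterion} we may assume that $\m=\m'$, so that the admissible maps form a group.

Consider a maximal interval of levels on which $S_l=S$ is constant, and a simple component $K$ of $\Q[S]$. Mark the first level of the interval, if there is one, at which $f_l$ vanishes on $K$. In total at most $r^2$ levels are marked.

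Suppose that an admissible $\psi$ is the identity on the marked levels. At the level marked for $K$, the diagonal block $K\to K$ of the ladder is the identity. It remains the identity at all later positions, since by \eqref{rungs} each step either leaves it unchanged or conjugates it by $f_l$. So at every level $l$, the permutation $\psi$ of the basis of $\eps_l\Q[S]$ has identity diagonal blocks. Its trace is then the number of points, and it is the identity. An admissible map is thus determined by its values on the marked levels, which proves the bound.

Now list the admissible maps for the vectors truncated to length $l=1,\dots,n$ in turn. Each of them extends one in the previous list, and there are at most $r!$ extensions of each map to try. Every trial is an integer linear system of size polynomial in $n$, which can be solved in polynomial time \cite{KB}.
\end{proof}

The criterion of Theorem \ref{hall}, like the one conjectured in \cite{JKR}, can be checked by a finite automaton reading the pairs $(m_1,m_1'),\dots,(m_n,m_n')$. The next theorem shows that this is not always possible. Its proof combines Galois automorphisms with $5$-adic coefficients, as in Adams' splitting of $p$-local $K$-theory \cite{Adams}.

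\begin{theorem}\label{ten}
Let $r=10$, let $L$ and $N$ be positive multiples of $4$, and put
\[
\m=(1,\underbrace{6,\dots,6}_{L},\underbrace{1,\dots,1}_{N},\underbrace{6,\dots,6}_{L}),\qquad m_l'=(-1)^lm_l .
\]
If $5^L\mid N$, then $\m\sim\m'$. If $L>4v_5(N)+6$, then $\m\not\sim\m'$.
\end{theorem}
\begin{proof}
We refer to the two blocks of weights $6$ as the \emph{runs}. The block between them consists of the levels $i,\dots,j-1$, where $i=L+2$ and $j=i+N$. In $P=P'$ each run consists of two parallel chains, and each other level is a single point.

Let $R=\Z_5[u]/(u^5-1)$, and identify $\Z_5[G]$ with $R\times R$ by $x\mapsto(u,-u)$. We call the factors the plus and minus components. Put
\[
a_l=(-1)^l,\qquad t=1-u,\qquad s=1+u,\qquad t_l=1-u^{a_l},\qquad s_l=1+u^{a_l}.
\]
In the runs, $f_l=(t,t)$ and $f_l'=(t_l,t_l)$. At the other levels, $f_l=(t,s)$ and $f_l'=(t_l,s_l)$. The elements $s$ and $s_l$ are units of $R$.

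\medskip\noindent\emph{The case $5^L\mid N$.} We construct equivalences over the identity of $P$. Over $\Z[1/5]$, multiplication by $\one_{G_5}/5$ is one. It remains to work over $\Z_5$.

For $b\in\{1,2,3,4\}$, let $\omega_b\in\Z_5$ be the fourth root of unity congruent to $b$. Let $\tau_b$ act by $u\mapsto u^b$ on both components. Choose $\kappa_l^+\in R$, depending only on $b$ and $a_l$, with
\[
t_l\kappa_l^+=\tau_b(t),\qquad \aug\kappa_l^+=a_l\omega_b .
\]
This is possible because every solution of the first equation has augmentation $a_lb$ modulo $5$, and we may add multiples of $1+u+\dots+u^4$. Put $\kappa_l^-=\kappa_l^+$ in the runs and $\kappa_l^-=\tau_b(s)/s_l$ elsewhere. Define units $\beta_l=(\beta_l^+,\beta_l^-)$ by $\beta_2=1$ and $\beta^\pm_{l+1}=\beta^\pm_l\kappa^\pm_l$. Then
\[
\xi y_l\mapsto\beta_l\tau_b(\xi)y_l,\qquad \xi z_l\mapsto\beta_{l+1}\tau_b(\xi)z_l
\]
is a chain map $X\to X'$. It satisfies condition (1) of Definition \ref{equivalence} provided that its two components agree on each run. They do on the first run.

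On the second run $\beta_l^-=\rho^{N/4}\beta_l^+$, where $\rho$ is the product of $\kappa_l^-/\kappa_l^+$ over four consecutive middle levels. We have $\aug\rho=1$, and the group $(1+tR)/(1+t^LR)$ has order $5^{L-1}$. Hence $\rho^{N/4}-1\in t^LR$.

In each component of the second run, $d'$ is a triangular $L\times L$ matrix whose determinant is a unit times $t^L$. Write $\rho^{N/4}-1=\mu\det d'$. Let $V^+$ be the plus component of our map on this run, and put $h=\mu\,\mathrm{adj}(d')V_0^+$. Then
\[
d'h=(\rho^{N/4}-1)V_0^+,\qquad hd=(\rho^{N/4}-1)V_1^+ .
\]
Regard $h$ as a map on the minus component of the run, extend it by zero, and subtract $(hd,d'h)$ from our chain map. The new map still preserves the filtration by levels, and its components agree on both runs.

The new map multiplies the distinguished generators of the cokernels at level $l$, and of the kernels at level $l-1$, by
\[
\aug\beta_l^+=\delta_l\,\omega_b^{\,l-2},\qquad\text{where }\delta_2=1,\quad \delta_{l+1}=a_l\delta_l .
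\]
The signs $\delta_l$ have period $4$. So there are $\lambda_b\in\Z_5$ with $\sum_b\lambda_b\omega_b^{\,l-2}=\delta_l$ for all $l$. The corresponding linear combination of our four maps is an equivalence.

\medskip\noindent\emph{The case $L>4v_5(N)+6$.} Suppose that there is an equivalence. Let $A_l$ and $B_l$ be the compressions of the maps $U_l$ of Lemma \ref{ladder} to the plus and minus components. Then $A_lt=t_lA_{l+1}$ at all levels. Also $B_lt=t_lB_{l+1}$ in the runs, and $B_ls=s_lB_{l+1}$ elsewhere. It follows that $A_l$ and $B_l$ preserve $tR$ for $l\le n$.

We may thus regard them as $\Q_5$-linear maps of $tR\otimes\Q=\Q_5(\zeta_5)$. Let $\nu=4v_5$ on this field, so that $\nu(t)=1$. For a linear map $T$ put $\nu(T)=\inf_{z\ne0}(\nu(Tz)-\nu(z))$.

The cokernel of the complex of a run is a sum of two copies of $R/t^LR$, one for each chain. The equivalence either preserves or interchanges these copies. So for $l=2$ and $l=j$ we have $A_l\equiv\pm B_l$ modulo $t^LR$. Every $z\neq0$ can be scaled by a power of $5$ so that $1\le\nu(z)\le4$, and therefore $\nu(A_l\mp B_l)\ge L-4$. Passing along the first run preserves this inequality, so it holds for $l=i$ too, with the sign belonging to $l=2$.

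Put $\theta=t/s$. Then $t_l/s_l=a_l\theta$, and the product of the $a_l$ over the middle block is $1$. With $\Pi=s_i\cdots s_{j-1}$ we obtain
\[
\Pi A_js^{-N}=\theta^{-N}A_i\theta^N,\qquad \Pi B_js^{-N}=B_i .
\]
Consequently, for one of the two signs,
\begin{equation}\label{holonomy}
\nu\bigl(\theta^{-N}A_i\theta^N\mp A_i\bigr)\ge L-4 .
\end{equation}

From $u^5=1$ we get $\theta^4=-5(1+2\theta^2)$. Hence $\theta^N=(-5)^{N/4}(1+\eta)$, where $\nu(\eta)=2+4v_5(N)$. For $1\le c\le4$ we have
\[
A_i(t^c\xi)=t_i\cdots t_{i+c-1}A_{i+c}\xi,\qquad \aug A_{i+c}\xi=\aug\xi .
\]
By $\Q_5$-linearity, $A_i$ therefore multiplies leading terms by $a_i$ in valuations $\equiv1\pmod4$, and by $a_ia_{i+1}a_{i+2}=-a_i$ in valuations $\equiv3\pmod4$.

Apply the map in \eqref{holonomy} to $t$ and multiply by the unit $1+\eta$. With the minus sign we get $A_i(\eta t)-\eta A_it$, which has leading term $-2a_i\eta t$. With the plus sign the leading term is $2a_it$. In both cases $L-4\le\nu(\eta)$, a contradiction.
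\end{proof}

\begin{corollary}\label{automaton}
For $r=10$, no finite automaton reading $(m_1,m_1'),\dots,(m_n,m_n')$ decides whether $\m\sim\m'$.
\end{corollary}
\begin{proof}
The middle block in Theorem \ref{ten} repeats one word of length four. For a given automaton, some power of the transition defined by this word is idempotent. So there is a multiple $M$ of $4$ such that, for every $L$, the automaton gives the same answer for $N=M$ and for $N=5^LM$. For $L>4v_5(M)+6$ the correct answers differ.
\end{proof}

\section{Concluding remarks}

Taken together, the previous sections describe how much a quantum lens space remembers of its weights.

\begin{theorem}\label{main}
Let $r\ge2$.
\begin{enumerate}
\item In every dimension, at most $r^{15r^2}$ weight vectors give stably isomorphic quantum lens spaces.
\item The ratio $\NN_r(n)/r^n$ converges exponentially fast to a positive limit, and $\NN^\times_r(n)/\phi(r)^n$ is bounded above and below by positive constants.
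\item If $r$ is squarefree, $m_1$ is a unit, and every prime factor of $r$ divides some weight, then a complete invariant consists of $\gcd(m_n,r)$ and the vector $(m_2,\dots,m_{n-1})$ up to a common unit factor.
\item Stable isomorphism is decidable in time polynomial in $n$. For $r=10$ it is not decidable by a finite automaton.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Theorem \ref{finite}. Part (2) is Theorem \ref{count} and Corollary \ref{units}. Part (3) is a special case of Theorem \ref{hall}. Part (4) is Theorem \ref{algorithm} and Corollary \ref{automaton}.
\end{proof}

We have not given a complete invariant in closed form for all weights. By Theorem \ref{ten}, such an invariant would have to involve more than finitely many families of congruences checked along the weight vector. It would have to detect $p$-adic congruences between products of cyclotomic units, that is, between Reidemeister torsions, to a precision that depends on the weights.

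The bound in Theorem \ref{finite} cannot be polynomial in $r$. For an odd prime $p$, all $(p-1)^p$ vectors of $p$ units are equivalent by \cite{JKR}. We expect this example to show the true order of magnitude, but have no proof.

\begin{conjecture}
There is an absolute constant $C$ such that every equivalence class of weight vectors has at most $r^{Cr}$ elements.
\end{conjecture}

\end{document}
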